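\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{comments}[theorem]{Comments}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hfill$\square$\endtrivlist}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cd}{{\rm cd}\,}
\newcommand{\fr}{\mathfrak}

\begin{document}
\title{Solving linear differential equations\\ by equations of least order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be any differential module over a differential field $K$ of characteristic zero with algebraically closed constants. We determine the least $d$ such that $P$ is obtained, by constructions of linear algebra, from modules over $K$ of dimension at most $d$. Over finite extensions of $\Qb(z)$ this number is computable, and one can decide whether modules of any prescribed dimensions suffice. This extends work of Nguyen and van der Put on absolutely irreducible modules over $C_1$-fields.
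\end{abstract}

\section*{Introduction}
The question of reducing a linear differential equation to equations of lower order goes back to Fuchs and Fano [F]. Singer [S1], [S2] and Nguyen [N] answered it for towers of fields, in which each step is algebraic or adjoins solutions of an equation of small order over the preceding field. Nguyen and van der Put [N-vdP] asked for a more explicit solution, with all auxiliary equations defined over the base field $K$. Write $\{\{M_1,\dots,M_r\}\}$ for the Tannakian category generated by differential modules $M_i$ over $K$. Their problem is to find modules that attain
\[d_K(P):=\min\{d\geq1\mid P\in\{\{M_1,\dots,M_r\}\}\mbox{ for some $M_i$ with }\dim M_i\leq d\}.\]
They also ask for a single module $M$ of least dimension with $P\in\{\{M\}\}$.

Their main result ([N-vdP], Theorem 1.3) lifts an adjoint module to a standard module for the simply connected group. From it they construct generators $M_i$ when $K$ is a $C_1$-field, $P$ is absolutely irreducible with trivial determinant, and the differential Galois group $Gal(P)$ is connected. Non connected groups are handled by extending $K$. The resulting dimensions need not be minimal: in type $B_\ell$ the standard module has dimension $2^\ell$, while $2\ell+1$ often suffices.

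Here all these hypotheses are removed and the exact minimum is found. Theorem 1.3 below states that, for every $K$ and every $P$,
\[d_K(P)=\max(d_{\rm fin},\,d_{\rm red},\,d_{\rm uni}).\]
The first number belongs to a finite Galois extension of $K$. The second is read off from highest weights and indices of central simple algebras. The third comes from the relations of the unipotent radical of $Gal(P)$. The proof constructs optimal modules. For adjoint modules it gives a version of the theorem of [N-vdP] over any field and without connectedness (Corollary 1.5).

If $K$ has cohomological dimension $\cd K\leq1$, for instance if $K$ is $C_1$, the formula becomes a finite test on $Gal(P)$. So $d_K(P)$ is computable over finite extensions of $\Qb(z)$ (Section 2). Over these fields one can also decide whether modules of prescribed dimensions $d_1,\dots,d_r$ generate $P$, which settles the version with a single module (Section 3). These algorithms terminate, but no claim is made about their efficiency.

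For absolutely irreducible $P$ and $\cd K\leq1$ there is a closed formula, $d_K(P)=\max e_im_i$ (Section 4). Here $i$ runs through the simple factors of the Lie algebra of $Gal(P)$, the number of $Gal(P)$-conjugates of the $i$th factor is $e_i$, and $m_i$ is given in the table. A left superscript is the order of the group that the stabilizer of the factor induces on its Dynkin diagram. `Spin' means that the action of the factor on the solution space does not integrate to the special orthogonal group.

\begin{center}
{\it The numbers $m_i$}\\[3pt]
\begin{tabular}{||l|l||l|l||}
\hline
${}^1A_\ell$ & $\ell+1$ & ${}^1D_\ell,\ \ell\geq4$ & $2\ell$; spin: $2^{\ell-1}$\\
${}^2A_\ell,\ \ell\neq1,3$ & $2\ell+2$ & ${}^2D_\ell,\ \ell\geq4$ & $2\ell$\\
${}^2A_3$ & $6$ & ${}^3D_4,\ {}^6D_4$ & $24$\\
$B_\ell,\ \ell\geq3$ & $2\ell+1$; spin: $2^\ell$ & ${}^1E_6,\ {}^2E_6$ & $27,\ 54$\\
$C_\ell,\ \ell\geq2$ & $2\ell$ & $E_7,E_8,F_4,G_2$ & $56,\ 248,\ 26,\ 7$\\
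\hline
\end{tabular}
\end{center}

For such $P$, of dimension $n$, the value over the algebraic closure is already reached over an extension of degree at most $\lfloor\log_2n\rfloor!$. This bound is sharp when $n$ is a power of 2. Over an arbitrary differential field, degree $n\cdot\lfloor\log_2n\rfloor!$ is enough.

Among later papers, [C-vdP-W] decomposes irreducible modules that become reducible over the algebraic closure, and [A-C-W], [D-W] compute reduced forms. They do not determine $d_K(P)$. Skew fields already occur as obstructions in [vH-vdP]. Our lifting tool, Proposition 1.1, combines three known ideas: equivariant equations for non connected groups [Ha], lifting a differential structure along a map of torsors [B-H-H-W], and reduction of torsors to finite subgroups [C-G-R]. The numbers $n(\mu)$ below come from the theory of Tits [T]. The difficulty in the finite part is that a cover of a finite group can have smaller projective representations than the group itself, a phenomenon studied by Feit and Tits [F-T].

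{\it Notation}. The field $K$ has characteristic zero and an algebraically closed field of constants $C$, and $\Gamma=Gal(\Kb/K)$. Homomorphisms and representations of $\Gamma$ have open kernel. Algebraic groups are linear and defined over $C$; reductive groups need not be connected. We write $G^o$ for the identity component of $G$, $\fr g$ for its Lie algebra, and $V(P)$ for the solution space of $P$. For differential Galois theory see [vdP-S].

\section{Representations and differential modules}

\subsection{General remarks on algebraic groups}

\noindent (1) An algebraic group $H$ is the semidirect product of its unipotent radical and a reductive (Levi) subgroup, which may be chosen to contain a given finite subgroup [M]. Some finite subgroup meets all components of $H$ ([B-S], Lemme 5.11). An $H$-module $V$ lies in $\{\{E_1,\dots,E_r\}\}$ if and only if the common kernel of the $E_i$ acts trivially on $V$ ([D-M], \S2).

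\medskip\noindent (2) Let $H\to R$ be a surjection onto a reductive group. A Levi subgroup $R'$ of $H$ maps onto $R$. It has a connected normal subgroup $\tilde R$ for which $\tilde R\to R^o$ is an isogeny. Indeed, take the product of the simple factors that are not killed and of an $R'$-stable central subtorus of $R'^o$ complementary to the kernel. This subtorus exists by Maschke's theorem over $\mathbb Q$.

\medskip\noindent (3) By [C-G-R], Theorem 1.1(a), every class in $H^1(K,H)$ comes from a finite subgroup of $H$. Thus it is represented by a homomorphism $\Gamma\to H(C)$. This has the following consequence.

{\it Let $\pi:H\to G$ be surjective. A homomorphism $c:\Gamma\to G$ whose class comes from $H^1(K,H)$ lifts to a homomorphism $\Gamma\to H$.}

Since $H(\Kb)\to G(\Kb)$ is onto, $c$ itself lifts to a cocycle. This cocycle has values in the algebraic group $H'=\pi^{-1}(c(\Gamma))$ and is cohomologous in $H'$ to a homomorphism $\tilde c$. Then $\pi\tilde c$ and $c$ are conjugate under the finite group $c(\Gamma)$, so a conjugate of $\tilde c$ lifts $c$.

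\medskip\noindent (4) Suppose that $\cd K\leq1$. Finite extensions of $K$ have trivial Brauer group, $\Gamma$ is projective, and $H^1(K,G)\to H^1(K,G/G^o)$ is bijective ([Se], II.3.1, I.5.9, III.2.4). Projectivity and (1), applied to $\pi^{-1}(c(\Gamma))$, show that every $c:\Gamma\to G$ lifts through every surjection $\pi:H\to G$.

\subsection{Explicit differential modules}

Given a homomorphism $c:\Gamma\to H$ and an $H$-module $E$, let $\gamma\in\Gamma$ act on $\Kb\otimes_CE$ by $\gamma\otimes c(\gamma)$. A {\it pair} $(c,A)$ for $H$ consists of such a $c$ and an element $A\in(\Kb\otimes\fr h)^\Gamma$. It defines differential modules over $K$,
\[E(c,A):=(\Kb\otimes E)^\Gamma,\qquad \partial=\partial_0+A,\]
where $\partial_0$ differentiates the first factor. By Galois descent, $E\mapsto E(c,A)$ is an exact tensor functor that preserves dimensions. The explicit standard modules of [N-vdP] have $c=1$.

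\begin{proposition} Let $P$ be a differential module and $G=Gal(P)$.\\
{\rm (a)} The equivalence $Repr_G\to\{\{P\}\}$ is given by a pair $(c,A)$. For $c$ one may take any homomorphism representing the Picard-Vessiot torsor. Moreover $G=G^oc(\Gamma)$.\\
{\rm (b)} If $P\in\{\{M\}\}$, then $c$ lifts to $Gal(M)$.\\
{\rm (c)} Let $(c,A)$ be any pair for a group $G'\subset\GL(V)$. Let $H\to\GL(V)$ have image containing $G'$, and let $\tilde c:\Gamma\to H$ lift $c$. Suppose that the common kernel of the $H$-modules $E_1,\dots,E_r$ acts trivially on $V$. Then $V(c,A)\in\{\{E_1(\tilde c,\tilde A),\dots,E_r(\tilde c,\tilde A)\}\}$ for some pair $(\tilde c,\tilde A)$.
\end{proposition}
\begin{proof}
(a) Let $M_E$ be the differential module attached to $E\in Repr_G$. A $\Kb$-point of the torsor gives isomorphisms $\Kb\otimes_CE\cong\Kb\otimes_KM_E$, natural in $E$ and compatible with tensor products. The Galois action on the right becomes the action on the left twisted by a cocycle. Changing the point moves this cocycle through its whole class, which contains a homomorphism $c$ by (3). The operator $A=\partial-\partial_0$ is $\Kb$-linear, natural in $E$, and satisfies the Leibniz rule on tensor products. Hence $A\in\Kb\otimes\fr g$. It is invariant, because $\partial$ and $\partial_0$ commute with $\Gamma$.

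If $E$ is the regular representation of $G/G^o$, then $\partial$ kills the vectors fixed by $c(\Gamma)$. So $\dim E^{c(\Gamma)}\leq\dim E^G=1$, and $c(\Gamma)$ maps onto $G/G^o$.

(b) The torsor of $P$ is induced from that of $M$. Apply (3).

(c) Lift $\fr g'$ to $\fr h$ by a $C$-linear map $s$, made $\Gamma$-equivariant by averaging. Put $\tilde A=s(A)$. Then $V(\tilde c,\tilde A)=V(c,A)$. By (1) one has $V\in\{\{E_1,\dots,E_r\}\}$, and we apply the functor of $(\tilde c,\tilde A)$.
\end{proof}

\subsection{Admissible modules and chains}

Fix $P$, $G$ and $(c,A)$ as in Proposition 1.1(a). Choose a Levi decomposition $G=U\rtimes R$ with $c(\Gamma)\subset R$. Then $\Gamma$ acts on $R^o$ by conjugation.

A {\it cover} is an isogeny $\tilde R\to R^o$, with $\tilde R$ connected, to which this action lifts. The lift is then unique. Let $\tilde S$ be the simply connected cover of $[R^o,R^o]$ and $Z$ the connected center of $R^o$. The covers $\tilde S\times Z\to R^o$, $(s,z)\mapsto sz^m$, dominate all isogenies. An {\it admissible module} is a representation of $\tilde R\rtimes\Gamma$ for some cover $\tilde R$, which we enlarge when convenient. Admissible modules are semi-simple, and every $R$-module is admissible.

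Let $X$ be the character group of a maximal torus of $R^o$. Let $\tilde X\subset\mathbb Q\otimes X$ consist of the elements that are integral on the coroots. The irreducible representations of covers are the highest weight modules $V_\mu$ with $\mu\in\tilde X$ dominant. The group $\Gamma$ permutes their isomorphism classes. The stabilizer $\Gamma_\mu$ acts on the algebra $\End(V_\mu)$, a quotient of the enveloping algebra of $\fr r$. Thus $B_\mu=(\Kb\otimes\End(V_\mu))^{\Gamma_\mu}$ is a central simple algebra over the fixed field of $\Gamma_\mu$. Put
\[n(\mu)=[\Gamma:\Gamma_\mu]\cdot{\rm index}(B_\mu)\cdot\dim V_\mu.\]

Choose an $R$-stable complement $W$ of $[\fr u,\fr u]$ in $\fr u$. Let $\fr f$ be the free Lie algebra on $W$ and write $\fr u=\fr f/I$. A {\it chain} consists of irreducible admissible modules $E_0,\dots,E_k$ and equivariant maps $W\otimes E_{j-1}\to E_j$. These maps, together with $WE_k=0$, make $\bigoplus E_j$ into an $\fr f$-module. Let $I_d\subset\fr f$ be the common annihilator of the chains with $\sum\dim E_j\leq d$. It contains the span $\fr f_{\geq d}$ of the brackets of length at least $d$.

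\begin{lemma}
{\rm (a)} The common kernel of a family of $\tilde R$-modules maps to $1$ in $R^o$ if and only if their weights generate a group containing $X$.\\
{\rm (b)} The least dimension of an admissible module containing $V_\mu$ is $n(\mu)$.\\
{\rm (c)} Let $E$ be admissible with $\dim E\leq d$. Let $\phi:W\to\End(E)$ be equivariant, with $\phi(W)^mE=0$ for some $m$. Then $I_d$ acts as zero on $E$.
\end{lemma}
\begin{proof}
(a) Let $N$ be the common kernel and $\tilde T$ the maximal torus of $\tilde R$. The condition on the weights says that $N\cap\tilde T$ maps to $1$. In that case $N\cap\tilde T$ is finite. So the normal subgroup $N$ is finite, hence central, hence contained in $\tilde T$.

(b) Let $i$ be the index of $B_\mu$. A simple $B_\mu$-module has dimension $i\dim V_\mu$ over the center. If $E'\neq0$ is the $V_\mu$-isotypic part of an admissible module, then $(\Kb\otimes E')^{\Gamma_\mu}$ is a $B_\mu$-module, so $\dim E'\geq i\dim V_\mu$. The $[\Gamma:\Gamma_\mu]$ conjugates of $E'$ are independent. This gives the lower bound.

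Over $\Kb$, a simple $B_\mu$-module becomes $\Kb\otimes V_\mu\otimes C^i$. Its Galois action is a cocycle of $\Gamma_\mu$ with values in $\GL(V_\mu)\otimes\GL_i$, lifting the homomorphism $\Gamma_\mu\to{\rm PGL}(V_\mu)$. By (3) there is also a lift that is a homomorphism. It makes $V_\mu\otimes C^i$ into a module over $\tilde R\rtimes\Gamma_\mu$. The induced module has dimension $n(\mu)$.

(c) Split and refine the filtration by the $\phi(W)^jE$. This gives $E=\bigoplus E_j$, with $E_j$ irreducible and $\phi(W)E_i\subset\bigoplus_{j>i}E_j$. For each sequence $i_0<\dots<i_k$, the blocks of $\phi$ make $E_{i_0},\dots,E_{i_k}$ into a chain. Expand $x\in\fr f$ in the tensor algebra of $W$ and multiply block matrices. The block $E_i\to E_j$ of $\phi(x)$ is the sum, over all sequences from $i$ to $j$, of the block $E_{i_0}\to E_{i_k}$ of $x$ acting on the corresponding chain. For $x\in I_d$ every term vanishes.
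\end{proof}

\subsection{The solution of the problem}

Define $d_{\rm fin}$, $d_{\rm red}$ and $d_{\rm uni}$ as the least integers $d\geq1$ with the following respective properties.
\begin{itemize}
\item[(fin)] The kernel of $c$ contains the common kernel of finitely many representations of $\Gamma$ of dimension $\leq d$.
\item[(red)] The weights of the $V_\mu$ with $n(\mu)\leq d$ generate a group containing $X$.
\item[(uni)] $I_d\subset I$.
\end{itemize}

\begin{theorem} For every differential module $P$ over $K$, and all choices made above,
\[d_K(P)=\max(d_{\rm fin},\,d_{\rm red},\,d_{\rm uni}).\]
The minimum is attained by explicit modules $E(\tilde c,\tilde A)$, where each $E$ is a representation of $\Gamma$, an admissible module, or a chain.
\end{theorem}
\begin{proof}
{\it The lower bound}. Let $P\in\{\{M_1,\dots,M_r\}\}$ with $\dim M_i\leq d$. The group $H=Gal(\bigoplus M_i)$ acts faithfully on the sum of the $E_i=V(M_i)$, and there is a surjection $\pi:H\to G$. By Proposition 1.1(b), $c$ lifts to $\tilde c:\Gamma\to H$. The resulting actions of $\Gamma$ on the $E_i$ prove (fin).

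Choose a Levi subgroup $R'$ of $\pi^{-1}(R)$ containing $\tilde c(\Gamma)$, and choose $\tilde R\subset R'$ as in (2). Then $\tilde R$ is a cover and the $E_i$ are admissible. By Lemma 1.2(b), each $V_\mu$ occurring in them has $n(\mu)\leq d$. As $\tilde R$ acts faithfully, Lemma 1.2(a) gives (red).

The Lie algebra of the unipotent radical of $H$ maps onto $\fr u$. Since $R'$ is reductive, $W$ lifts to it $R'$-equivariantly. This defines a map $\fr f\to\fr h$ lifting $\fr f\to\fr u$. By Lemma 1.2(c), $I_d$ kills every $E_i$. So $I_d$ maps to zero in $\fr h$ and in $\fr u$, which is (uni). Taking $M_1=P$ shows in particular that the three numbers are finite.

{\it The upper bound}. Let $d$ satisfy the three conditions. Make a finite list of modules of dimension $\leq d$, consisting of:
\begin{itemize}
\item representations of $\Gamma$ as in (fin);
\item admissible modules whose weights generate a group containing $X$, which exist by Lemma 1.2(b);
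\item chains with common annihilator $I_d$.
\end{itemize}
Finitely many suffice, since $X$ is finitely generated and $\fr f/\fr f_{\geq d}$ has finite dimension. Choose a cover $\tilde R$ and a finite quotient $\bar\Gamma$ of $\Gamma$ on which $c$ and all these modules are defined. Let $\tilde U$ be the unipotent group with Lie algebra $\fr f/\fr f_{\geq d}$. Every member of the list is a representation of
\[H=\tilde U\rtimes(\tilde R\rtimes\bar\Gamma).\]
Since $\fr f_{\geq d}\subset I$, there is a surjection $H\to G$, and $\tilde c:\Gamma\to\bar\Gamma\subset H$ lifts $c$.

Write elements of $H$ as $xy\gamma$ with $x\in\tilde U$, $y\in\tilde R$, $\gamma\in\bar\Gamma$. The maps $xy\gamma\mapsto y\gamma$ and $xy\gamma\mapsto\gamma$ are endomorphisms of $H$. Add to the list the composites of its members with these two maps. If $xy\gamma$ acts trivially on the enlarged list, then each of $x,y,\gamma$ acts trivially on the original list. Then $\gamma$ maps to $1\in G$ by (fin), $y$ by Lemma 1.2(a), and $x$ by (uni). Proposition 1.1(c) now gives the required differential modules.
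\end{proof}

\begin{examples}{\rm In the first two examples $H^1(K,G)$ is trivial and we take $c=1$.\\
(i) Let $G$ be connected and solvable. Then $n(\mu)=1$ for all $\mu$. Choose a basis of $W$ consisting of weight vectors. The coefficient of any word of length $k$ is detected by a chain of $k+1$ modules of dimension one. So $I_d=\fr f_{\geq d}$, and $d_K(P)$ is one more than the nilpotency class of $U$.\\
(ii) Let $G=W\rtimes{\rm SL}_m$ with $W=\Lambda^2C^m$ and $m\geq5$, acting as an affine group in dimension $\binom m2+1$. Condition (uni) asks for a non zero map $W\otimes E_0\to E_1$. The smallest choice is $E_0=(C^m)^*$, $E_1=C^m$. Thus $d_{\rm red}=m$ and $d_K(P)=d_{\rm uni}=2m$.\\
(iii) Let $G\subset\GL_p$, with $p$ prime, be generated by the scalars and a Heisenberg group of order $p^3$. Then $d_{\rm red}=d_{\rm uni}=1$ and $G/G^o$ is abelian. However, $c(\Gamma)$ has a non abelian Sylow $p$-subgroup, and finite $p$-subgroups of $\GL_d$ are abelian for $d<p$. So $d_K(P)=d_{\rm fin}=p$. Thus $c(\Gamma)$ cannot be replaced by $G/G^o$.}
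\end{examples}

\subsection{Adjoint differential modules}

Call $N$ {\it adjoint} if $G=Gal(N)$ has semi-simple Lie algebra and $V(N)\cong\fr g$ as a $G$-module. We do not require $G$ to be connected. Then $N=\fr g(c,A)$ is a semi-simple Lie algebra over $K$, and $\partial$ is a derivation of its bracket.

\begin{corollary} Let $N$ be adjoint. Every $K$-linear representation $M$ of the Lie algebra $N$ has a structure of differential module with $\partial(xm)=(\partial x)m+x\,\partial m$. Moreover $d_K(N)=d_{\rm red}$, and this is the least $d$ such that every simple ideal of $N$ has a non trivial $K$-linear representation of dimension $\leq d$.
\end{corollary}
\begin{proof}
Write $x_M$ for the action of $x\in N$, and choose any differential structure $\partial_1$ on $M$. The map $\beta(x)=[\partial_1,x_M]-(\partial x)_M$ from $N$ to $\End_K(M)$ is $K$-linear, and $\beta([x,y])=[\beta(x),y_M]+[x_M,\beta(y)]$. By Whitehead's lemma ([J], p.~77), $\beta(x)=[D,x_M]$ for some $D\in\End_K(M)$. Take $\partial=\partial_1-D$.

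Let $d$ be the number in the statement, and let the $M_i$ be the corresponding representations of the simple ideals. Then $N$ is a differential submodule of $\bigoplus\End(M_i)$, so $d_K(N)\leq d$. The admissible modules $E$ of dimension $\leq d_{\rm red}$ are jointly faithful for $\fr g$, and each $(\Kb\otimes E)^\Gamma$ is a representation of $N$. Hence $d\leq d_{\rm red}\leq d_K(N)$.
\end{proof}

\begin{comments}{\rm If $K$ is $C_1$ and $G$ is connected, one can take $c=1$. Then $N=K\otimes\fr g$, and the standard representation gives back Theorem 1.3 of [N-vdP]. Over other fields the answer involves the torsor. In type $E_7$, for example, the only non trivial irreducible representation of dimension below 133 has dimension 56. So $d_K(N)$ is $56$, $112$ or $133$, according as its algebra $B_\mu$ has index $1$, $2$ or more.}
\end{comments}

\section{Fields of cohomological dimension at most one}

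Let $G=Gal(P)=U\rtimes R$, and let $\Delta\subset R$ be any finite subgroup that meets all components of $G$. Call a linear map $\phi$ from $W$ to the strictly upper triangular $d\times d$ matrices {\it invariant} if $\phi\circ g$ is $\GL_d$-conjugate to $\phi$ for every $g\in R$.

\begin{theorem} Let $\cd K\leq1$. Then $d_K(P)\leq d$ if and only if:\\
{\rm (a)} $\Delta$ is a quotient of a finite subgroup of $\GL_d^r$ for some $r$;\\
{\rm (b)} the weights of the $V_\mu$ with $|\Delta\mu|\dim V_\mu\leq d$ generate a group containing $X$;\\
{\rm (c)} every element of $\fr f$ that is killed by all invariant $\phi$ lies in $I$.
\end{theorem}
\begin{proof}
By (4) of Subsection 1.1, the map $\Gamma\to G/G^o$ lifts to $\Delta$, and the lift represents the torsor. So we may suppose that $c(\Gamma)\subset\Delta$. Since $\Gamma$ is projective, (a) implies (fin). Conversely, if $d_K(P)\leq d$, then $G$ is a quotient of a closed subgroup of $\GL_d^r$. A finite subgroup meeting all components of the preimage of $\Delta$ proves (a).

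All $B_\mu$ are split, and $\Gamma$ and $\Delta$ both map onto $R/R^o$. So (b) is (red).

A chain of dimension $\leq d$, filled up with trivial summands, gives an invariant $\phi$, because $R=R^oc(\Gamma)$. Conversely, for invariant $\phi$ the group
\[\{(g,h)\in R\times\GL_d\mid h\phi(w)h^{-1}=\phi(gw)\mbox{ for all }w\in W\}\]
maps onto $R$. Lift $c$ to it, and apply (2) to a Levi subgroup containing the image of the lift. This makes $C^d$ admissible and $\phi$ equivariant, so $\phi(I_d)=0$ by Lemma 1.2(c). Hence (c) is (uni), and Theorem 1.3 applies.
\end{proof}

Condition (a) bounds neither $r$ nor the order of the subgroup. It can be tested as follows. Choose a surjection $\theta:F\to\Delta$ from a finitely generated free group. Let $F_0$ be the intersection of the normal subgroups of $F$ of index at most $(16d)^{d^2}$. Put $q=[F:F_0]$ and $F_1=[F_0,F_0]F_0^q$. Let $F_2\subset F$ be the common kernel of the representations of dimension $\leq d$ of the finite group $F/F_1$. A subgroup $S\subset F$ of index $\leq d$ contains $F_0$, and its permutation representation shows that it contains $F_2$. So there is a natural homomorphism to a finitely generated abelian group,
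\[t:F_2\longrightarrow Y:=\bigoplus_{[F:S]\leq d}S/[S,S].\]

\begin{proposition}[Test] Condition {\rm (a)} holds if and only if $\ker t\subset\ker\theta$, that is, if and only if $[t(F_2):t(F_2\cap\ker\theta)]=|\theta(F_2)|$.
\end{proposition}
\begin{proof}
Call a representation of $F$ {\it small} if it has finite image and dimension $\leq d$. As $F$ is free, (a) says that $\ker\theta$ contains the common kernel of finitely many small representations.

Let $\sigma$ be small and irreducible. By Jordan's theorem with Schur's bound ([C-R], Theorem 36.14), $\sigma(F)$ has an abelian normal subgroup of index at most $(16d)^{d^2}$. So $\sigma(F_0)$ is abelian. By Clifford theory $\sigma=\Ind_S^F\tau$, where $S\supset F_0$ and $F_0$ acts in $\tau$ by an $S$-invariant character $\chi$.

Put $e=[S:F_0]$, and let $v:S\to F_0/[F_0,F_0]$ be the transfer. On $F_0$ one has $\chi\circ v=\chi^e$. The target of $v$ is free abelian, so $\chi=\psi^e$ for a character $\psi$ of finite order. The character $\eta=\psi\circ v$ of $S$ satisfies $\eta^e=\chi^e$ on $F_0$. As $e$ divides $q$, the representation $\tau_0=\tau\otimes\eta^{-1}$ is trivial on $F_1$. Now
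\[\sigma\subset\Ind_S^F\tau_0\otimes\Ind_S^F\eta.\]
The first factor is trivial on $F_2$. In the second, $F_2$ acts diagonally through conjugates of $\eta$. Hence $\ker\sigma\supset t^{-1}(kY)$, where $k$ is the order of $\eta$.

Conversely, $t^{-1}(kY)$ is the common kernel of finitely many small representations, namely those defining $F_2$ and the $\Ind_S^F\eta$ with $[F:S]\leq d$ and $\eta^k=1$. So (a) holds if and only if $t^{-1}(kY)\subset\ker\theta$ for some $k\geq1$. The group $t(F_2\cap\ker\theta)$ has finite index in $t(F_2)$, and therefore contains $t(F_2)\cap kY$ for some $k$. Thus the last condition is equivalent to $\ker t\subset\ker\theta$.
\end{proof}

\begin{corollary} For $K$ a finite extension of $\Qb(z)$, there is an algorithm that computes $d_K(P)$ and optimal modules $M_i$ for every $P$.
\end{corollary}
\begin{proof}
Over $\Qb(z)$, Hrushovski's algorithm [Hr], [Fe] computes the Galois group acting on power series solutions. For a finite extension $K$, apply it to $P$ regarded as a module over $\Qb(z)$. The solution space at a general point is the direct sum of the solution spaces of $P$ at the points above it. The stabilizer of one summand induces $G$ on that summand. The data $U,R,\Delta,X,W$ are then found by standard methods [dG] or by search over $\Qb$.

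Condition (a) is decided by Proposition 2.2, using Schreier generators and linear algebra over $\mathbb Z$.

For (b), write $\mu=\mu'+\mu''$, with $\mu'$ in the span of the roots and $\mu''$ zero on the coroots. If $\mu$ satisfies the inequality in (b), so do $\mu'$ and $\mu''$. There are finitely many such $\mu'$. The $\mu''$ generate a rational subspace, namely the sum of the fixed spaces of the subgroups of index $\leq d$ in $\Delta$. So (b) is a problem of linear algebra.

Condition (c) consists of $\fr f_{\geq d}\subset I$ and a first order statement about the finite dimensional space $\fr f/\fr f_{\geq d}$. It is decided by elimination of quantifiers.

Once $d_K(P)$ is known, enumerate tuples of modules of dimension at most $d_K(P)$, together with presentations of $P$ as a subquotient of a sum of tensor products of these modules and their duals. Each candidate can be checked, and one of them succeeds.
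\end{proof}

\section{Modules of prescribed dimensions}

\begin{theorem} Let $\cd K\leq1$. There are modules $M_i$ with $\dim M_i=d_i$ and $P\in\{\{M_1,\dots,M_r\}\}$ if and only if $G=Gal(P)$ is a quotient of a closed subgroup of $L=\prod\GL_{d_i}$. If $K$ is a finite extension of $\Qb(z)$, this is decidable and the $M_i$ can be computed. In particular, one can compute a module $M$ of least dimension with $P\in\{\{M\}\}$.
\end{theorem}

The first assertion follows from Proposition 1.1 and (4) of Subsection 1.1. The difficulty in the second is that closed subgroups of $L$ have unbounded degree.

Consider triples $(B,N_1,N_2)$, where $N_1,N_2$ are closed normal subgroups of an algebraic group $B$. A {\it graph} of the triple is a closed subgroup $H\subset B$ with $HN_1=B$ and $H\cap N_2=1$. We must decide whether $(L\times G,\,L\times1,\,1\times G)$ has a graph.

Call a triple {\it toral} if $T=B^o$ is a torus. In that case one finite subgroup $\Delta$ meets all components of $B$, $N_1$ and $N_2$. Indeed, let $\Delta_0$ meet all components of $B$. Its image in $B/N_i^o$ generates a finite group together with $N_i/N_i^o$, and torsion points of $T/N_i^o$ lift to torsion points of $T$. So one can take $\Delta=\Delta_0T[m]$ for suitable $m$, where $T[m]$ is the $m$-torsion. A toral triple is thus described by finite groups and lattices, and can be defined over $\Qb$.

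\begin{lemma} One can decide whether a toral triple over $\Qb$ has a graph.
\end{lemma}
\begin{proof}
There are finitely many groups $B'\supset T$ with $B'N_1=B$. Passing to the triples $(B',B'\cap N_1,B'\cap N_2)$, we may look for graphs with $HT=B$. Put $Q=B/T$.

For such a graph, $B/H$ is the torus $T'=T/(H\cap T)$, on which $Q$ acts. The action of $B$ on $B/H$ is $b\cdot y=f(b)\,{}^by$, where $f:B\to T'$ is the crossed homomorphism that sends $th$ to the class of $t$. Here $N_1$ acts transitively and $N_2$ acts freely. Conversely, given any $Q$-torus $T'$ and any algebraic crossed homomorphism $f$ with these two properties, the stabilizer of a point is a graph. Since $T'$ is irreducible, transitivity means that $f(N_1^o)=T'$. We search for $(T',f)$ in three steps.

(i) The restriction $\iota=f|_{N_2^o}$ must be an equivariant embedding. So the character group of $T'$ is an extension of that of $N_2^o$ by a $\mathbb Z[Q]$-lattice of rank $\leq\dim T$. Up to isomorphism these lattices lie in a computable finite list. Indeed, Minkowski reduction of an invariant form conjugates each finite subgroup of $\GL_k(\mathbb Z)$ to one whose entries are effectively bounded in terms of $k$ ([Ca], Chapter 12). For two lattices $X_1,X_2$, the group of extensions $H^1(Q,{\rm Hom}(X_1,X_2))$ is finite and computable. This leaves finitely many $(T',\iota)$.

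(ii) The group $H^1(\Delta,T')$ is killed by $|\Delta|$, and $T'$ is divisible. Moving the origin of $T'$ changes $f$ by a coboundary and leaves $f|_T$ unchanged. So we may suppose that $f(\Delta)\subset T'[\,|\Delta|\,]$. This leaves finitely many cocycles $f|_\Delta$. The action of $N_2=N_2^o(\Delta\cap N_2)$ is now determined, and we keep the cases where it is free.

(iii) The extensions of these data to $B$ are the maps $t\delta\mapsto s(t)f(\delta)$, where $s\in{\rm Hom}_Q(T,T')$ equals $\iota$ on $N_2^o$ and equals $f$ on $\Delta\cap T$. These conditions are linear equations and congruences for the integer matrix $s$. If they are solvable, the solutions form a computable coset $s_0+\sum\mathbb Zs_j$. The remaining condition $s(N_1^o)=T'$ asks that $s|_{N_1^o}$ have a non zero minor of size $\dim T'$. It holds for some $s=s_0+\sum a_js_j$ if and only if one of these minors is a non zero polynomial in the $a_j$.
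\end{proof}

{\it The proof of Theorem 3.1, continued}. Let $(B_0,N_1,N_2)$ be any triple over $\Qb$, with $B_0\subset\GL_n$. For a closed subgroup $B$, let $B^u$ be the subgroup generated by its unipotent elements. It is closed and normal, its elements are products of a bounded number of unipotent elements, and $(B/B^u)^o$ is a torus.

We use the following theorem of Hrushovski, with the bound of [A-M-P], Sections 3 and 4. {\it Every closed subgroup $H\subset\GL_n$ lies in a closed subgroup $B$ that satisfies $B^u\subset H$ and is defined by equations of degree at most $(4n)^{3n^2}$.}

Intersect with $B_0$ all subgroups defined by equations of that degree. Let $\mathcal B$ be the family of those intersections $B$ that satisfy $BN_1=B_0$. It is parametrized by a constructible set over $\Qb$. For $B\in\mathcal B$, let $\tau(B)$ be the toral triple formed by $B/B^u$ and the images of the $B\cap N_i$. We claim:
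\begin{itemize}
\item[$(*)$] The given triple has a graph if and only if there is a $B\in\mathcal B$ such that $B^u\cap N_2=1$ and $\tau(B)$ has a graph.
\end{itemize}
Given a graph $H$, choose $B\in\mathcal B$ with $B^u\subset H\subset B$. Then $H(B\cap N_1)=B$ and $H\cap(B\cap N_2)B^u=B^u$, so $H/B^u$ is a graph of $\tau(B)$. Conversely, the preimage $H$ of a graph of $\tau(B)$ satisfies $HN_1=B_0$ and $H\cap N_2\subset B^u\cap N_2=1$.

Enumerate the toral triples $\tau_1,\tau_2,\dots$ over $\Qb$ as matrix groups. Let $\mathcal B_{j,k}$ be the set of $B\in\mathcal B$ that admit a homomorphism with the following properties:
\begin{itemize}
\item it maps $B$, $B\cap N_1$, $B\cap N_2$ onto the three groups of $\tau_j$;
\item it is given by polynomials of degree $\leq k$ in the entries and $\det^{-1}$;
\item each element of its kernel is a product of $k$ unipotent elements of $B$.
\end{itemize}
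The kernel is then $B^u$, and $\tau(B)\cong\tau_j$. By elimination of quantifiers, $\mathcal B_{j,k}$ is constructible and computable. These countably many sets cover $\mathcal B(\mathbb C)$. As $\mathbb C$ is uncountable, finitely many of them cover, and such a finite cover is found by trial.

On $\mathcal B_{j,k}$ the condition $B^u\cap N_2=1$ is of first order, and Lemma 3.2 decides whether $\tau_j$ has a graph. This decides $(*)$. The group $G$ and the modules $M_i$ are found as in Corollary 2.3.\hfill$\square$

\begin{comments}{\rm Over a finite extension $K'$ of $K$, the Galois group is one of the finitely many groups $G'$ between $G^o$ and $G$. The least degree of an extension that gives $G'$ is $[G:G']$. So Corollary 2.3 and Theorem 3.1 also compute the least degree of an extension over which given dimensions suffice.}
\end{comments}

\section{Absolutely irreducible differential modules}

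Let $P$ be absolutely irreducible of dimension $n\geq2$, and put $V=V(P)$. Then $G^o$ is reductive and its center consists of scalars. Let $S=[G^o,G^o]$, with simply connected cover $\tilde S=\prod\tilde S_i$ and Lie algebra $\fr s=\bigoplus\fr s_i$. Write $V=\bigotimes V_{\lambda_i}$. The image $\Sigma$ of $G$ in $Out(\fr s)$ is a group of diagram automorphisms that fixes $\lambda=\sum\lambda_i$. It is the Galois group of an extension $K^+$ of $K$. Let $\Sigma_i$ be the stabilizer of $\fr s_i$, put $e_i=[\Sigma:\Sigma_i]$, and take $m_i$ from the table in the Introduction. We write $d_{K'}(P)$ for $d_{K'}(K'\otimes P)$.

\begin{theorem}
{\rm (a)} If $\cd K\leq1$, then $d_K(P)=\max e_im_i$.\\
{\rm (b)} For any $K$, the field $K^+$ is the splitting field of a polynomial of degree at most $\log_2n$. There is an extension $K'$ of $K^+$ of degree at most $n$ with $d_{K'}(P)=d_{\Kb}(P)$. If $\cd K\leq1$, one can take $K'=K^+$.\\
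{\rm (c)} For $K=\mathbb C(z)$ and $n=2^k$, there is a $P$ for which $d_{K'}(P)=d_{\Kb}(P)$ forces $[K':K]\geq k!$.
\end{theorem}
\begin{proof}
We first check that $m_i$ is the minimum of $|\Sigma_i\nu|\dim V_\nu$ over the non zero dominant weights $\nu$ of $\fr s_i$, where $\nu$ is required to be a spin weight if $\lambda_i$ is one.

If $\Sigma_i$ acts trivially on the diagram, this is the known list of smallest representations. For spin weights, note that their Weyl orbits have at least $2^\ell$ elements in type $B_\ell$ and $2^{\ell-1}$ in type $D_\ell$. In type ${}^2D_\ell$, number the diagram so that the fundamental weight $\omega_1$ is fixed. Then $\lambda_i$ is not spin and $\omega_1$ gives the minimum. In type ${}^2A_\ell$, a weight that is not self-dual gives at least $2\ell+2$. A self-dual weight has a Weyl orbit of size at least $\ell(\ell+1)$, unless it is a multiple of the middle fundamental weight. The orbit then has size $\binom{\ell+1}{(\ell+1)/2}$, which is less than $2\ell+2$ only for $\ell=3$. Finally, a non zero dominant weight fixed by triality in $D_4$, or by duality in $E_6$, lies in the root lattice. Its module has all 24, respectively 72, roots as weights. The other weights give at least $3\cdot8$, respectively $2\cdot27$.

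In each case the minimum is attained at a weight $\mu_i$ such that $\lambda_i$ is congruent to a multiple of $\mu_i$ modulo the root lattice. For a spin weight $\lambda_i$, take the spin or half-spin weight in its class. In type ${}^2A_3$ take $\omega_2$. Otherwise take $\omega_1$ in the classical types and a smallest representation in the exceptional ones.

(a) Let $d=d_K(P)$. By Theorem 2.1(b), there is a dominant weight $\mu$ of $\fr s$ with $|\Sigma\mu|\dim V_\mu\leq d$ whose $i$th component $\nu$ is non zero, and is spin if $\lambda_i$ is. Let $a$ be the size of the orbit of $\nu$ under the stabilizer of $\mu$. This orbit consists of components of $\mu$, so $\dim V_\mu\geq(\dim V_\nu)^a\geq a\dim V_\nu$. Also $|\Sigma\nu|\leq a|\Sigma\mu|$. Therefore $e_im_i\leq|\Sigma\nu|\dim V_\nu\leq d$.

For the converse, let $\Sigma$ act on $\tilde S$ by automorphisms that preserve a pinning. For any $\Sigma$-orbit of dominant weights, the sum of the corresponding $V_\nu$ is a module over $\tilde S\rtimes\Sigma$, in which $\Sigma$ permutes chosen highest weight vectors. The orbit $\{\lambda\}$ gives an action of $H=C^*\times(\tilde S\rtimes\Sigma)$ on $V$, with $C^*$ acting by scalars. By Schur's lemma the image contains $G$. The orbit of $\mu_i$ gives a module $E_i$ of dimension $e_im_i$. Consider the common kernel of the $E_i$ and of the character $H\to C^*$. It centralizes $\fr s$ and thus lies in the center of $\tilde S$. All $\mu_i$ are trivial on it, hence so is $\lambda$. Since $c$ lifts to $H$, Proposition 1.1(c) gives $d_K(P)\leq\max e_im_i$.

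(b) If $\Sigma_i$ acts trivially on the diagram of $\fr s_i$, let $\Omega_i$ be a point. Otherwise, let $\Omega_i$ be the set of end vertices moved by some automorphism of that diagram. It then has three elements for $D_4$ and two in the other cases. The group $\Sigma$ acts faithfully on the disjoint union $\Omega$ of the $\Omega_i$. In all cases $\dim V_{\lambda_i}\geq2^{|\Omega_i|}$; for ${}^2A_2$ this uses that $\lambda_i$ is self-dual. Hence $|\Omega|\leq\log_2n$, which proves the first assertion.

Now replace $K$ by $K^+$. Then $\Sigma=1$ and $G\subset C^*S$, and we choose the $\mu_i$ accordingly. Each $B_{\mu_i}$ is split by an extension of degree at most $\dim V_{\mu_i}\leq\dim V_{\lambda_i}$. So all of them are split by an extension $K'$ of degree at most $n$, which can be taken trivial if $\cd K\leq1$.

Let $H_i\subset\GL(V_{\mu_i})$ be generated by the scalars and the image of $\tilde S_i$. By (3) of Subsection 1.1, the homomorphism $Gal(\Kb/K')\to{\rm PGL}(V_{\mu_i})$ lifts to $\GL(V_{\mu_i})$, and the lift has values in $H_i$. If $\lambda_i\equiv a_i\mu_i$ modulo the roots, then $V_{\lambda_i}$ becomes an $H_i$-module on which a scalar $z$ acts by $z^{a_i}$. The product of the lifts acts on $V$ as $c$ does, up to a character. So, over $K'$, $c$ lifts to $C^*\times\prod H_i$. Proposition 1.1(c) gives $d_{K'}(P)\leq\max\dim V_{\mu_i}$. By (a) the right side is $d_{\Kb}(P)$. The opposite inequality is clear.

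(c) Let $G$ be generated by ${\rm SL}_2^k$ and the permutations of the factors, acting on $(\mathbb C^2)^{\otimes k}$. It is a Galois group over $\mathbb C(z)$ ([vdP-S], Theorem 5.12). By (a), $d_{K'}(P)$ is twice the largest size of an orbit of $Gal(\Kb/K')$ on the $k$ factors. It equals $d_{\Kb}(P)=2$ only if $K'$ contains $K^+$, which has degree $k!$.
\end{proof}

\begin{comments}{\rm If $\cd K>1$, the number $d_{\rm fin}$ remains a question of ordinary Galois theory. This is unavoidable, since for finite $G$ it is the whole problem. By Corollary 1.5 it never exceeds $d_{\rm red}$ for an adjoint module. Whether it can do so for other absolutely irreducible modules is not decided here.}
\end{comments}

\bigskip
{\bf References}
\begin{small}

\noindent [A-M-P] E.~Amzallag, A.~Minchenko and G.~Pogudin - {\it Degree bound for toric envelope of a linear algebraic group} - Math. Comp. 91 (2022); arXiv:1809.06489.\\
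\noindent [A-C-W] A.~Aparicio-Monforte, \'E.~Compoint and J.-A.~Weil - {\it A characterization of reduced forms of linear differential systems} - J. Pure Appl. Algebra 217 (2013); arXiv:1206.6661.\\
\noindent [B-H-H-W] A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer - {\it Differential embedding problems over complex function fields} - Doc. Math. 23 (2018); arXiv:1610.09336.\\
\noindent [B-S] A.~Borel and J.-P.~Serre - {\it Th\'eor\`emes de finitude en cohomologie galoisienne} - Comment. Math. Helv. 39 (1964), 111-164.\\
\noindent [Ca] J.W.S.~Cassels - {\it Rational Quadratic Forms} - Academic Press, 1978.\\
\noindent [C-G-R] V.~Chernousov, Ph.~Gille and Z.~Reichstein - {\it Resolving $G$-torsors by abelian base extensions} - J. Algebra 296 (2006); arXiv:math/0404392.\\
\noindent [C-vdP-W] \'E.~Compoint, M.~van der Put and J.-A.~Weil - {\it Effective descent for differential operators} - J. Algebra 324 (2010); arXiv:1001.0153.\\
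\noindent [C-R] C.W.~Curtis and I.~Reiner - {\it Representation Theory of Finite Groups and Associative Algebras} - Interscience, 1962.\\
\noindent [D-M] P.~Deligne and J.S.~Milne - {\it Tannakian categories} - in Lecture Notes in Math. 900, Springer, 1982.\\
\noindent [D-W] T.~Dreyfus and J.-A.~Weil - {\it Computing the Lie algebra of the differential Galois group: the reducible case} - J. Symbolic Comput. 112 (2022); arXiv:1904.07925.\\
\noindent [F] G.~Fano - {\it \"Uber lineare homogene Differentialgleichungen mit algebraischen Relationen zwischen den Fundamentall\"osungen} - Math. Ann. 53 (1900), 493-590.\\
\noindent [F-T] W.~Feit and J.~Tits - {\it Projective representations of minimum degree of group extensions} - Canad. J. Math. 30 (1978), 1092-1102.\\
\noindent [Fe] R.~Feng - {\it Hrushovski's algorithm for computing the Galois group of a linear differential equation} - Adv. in Appl. Math. 65 (2015); arXiv:1312.5029.\\
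\noindent [dG] W.A.~de Graaf - {\it Computation with Linear Algebraic Groups} - CRC Press, 2017.\\
\noindent [Ha] J.~Hartmann - {\it On the inverse problem in differential Galois theory} - J. reine angew. Math. 586 (2005), 21-44.\\
\noindent [vH-vdP] M.~van Hoeij and M.~van der Put - {\it Descent for differential modules and skew fields} - J. Algebra 296 (2006), 18-55.\\
\noindent [Hr] E.~Hrushovski - {\it Computing the Galois group of a linear differential equation} - Banach Center Publ. 58 (2002), 97-138.\\
\noindent [J] N.~Jacobson - {\it Lie Algebras} - Interscience, 1962.\\
\noindent [M] G.D.~Mostow - {\it Fully reducible subgroups of algebraic groups} - Amer. J. Math. 78 (1956), 200-221.\\
\noindent [N] K.A.~Nguyen - {\it On $d$-solvability for linear differential equations} - J. Symbolic Comput. 44 (2009), 421-434.\\
\noindent [N-vdP] K.A.~Nguyen and M.~van der Put - {\it Solving linear differential equations} - arXiv:0810.4039.\\
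\noindent [vdP-S] M.~van der Put and M.F.~Singer - {\it Galois Theory of Linear Differential Equations} - Grundlehren 328, Springer, 2003.\\
\noindent [Se] J.-P.~Serre - {\it Galois Cohomology} - Springer, 1997.\\
\noindent [S1] M.F.~Singer - {\it Solving homogeneous linear differential equations in terms of second order linear differential equations} - Amer. J. Math. 107 (1985), 663-696.\\
\noindent [S2] M.F.~Singer - {\it Algebraic relations among solutions of linear differential equations: Fano's theorem} - Amer. J. Math. 110 (1988), 115-144.\\
\noindent [T] J.~Tits - {\it Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque} - J. reine angew. Math. 247 (1971), 196-220.
\end{small}

\end{document}
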